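\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Cages do not age in the Frustrated Ising Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the off equilibrium motion of the particles of the Frustrated Ising Lattice Gas in any dimension $d\ge2$, at any positive temperature and finite coupling. After a homogeneous quench at fixed density, all but an arbitrarily small fraction of the particles travel a distance of order $\sqrt t$ in a time $t$, up to the linear size $L$ of the system. The constants depend neither on the waiting time nor on $L$, and the mean square displacement lies between two multiples of $t$. Hence there is no dynamical arrest, and the self part of the two times density autocorrelation has no aging component. The same escape bound holds for compression through a plane reservoir once the waiting time exceeds a multiple of $L^2$. The proof assumes nothing about the spin glass phase.
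\end{abstract}

\maketitle

The slow dynamics of glass formers is commonly pictured in terms of cages. In Mode Coupling Theory they become permanent at a finite density~\cite{gotze}, and the mean field theory of aging suggests that, after a quench beyond that point, the time needed to leave them grows with the age of the system~\cite{ck}. For lattice models the first statement has been tested by rigorous methods. Spohn proved that self-diffusion is positive in reversible lattice gases~\cite{spohn}, and the same holds for Kob-Andersen models~\cite{tb,bt}. Giunti, Gu and Mourrat bounded the transition probabilities of a tagged particle in symmetric exclusion~\cite{ggm}. These are equilibrium results. The non equilibrium results on tagged particles known to us concern models with product invariant measures~\cite{reza,jl}. They do not apply to an interacting system quenched below a possible phase transition, whose state is not known at any later time.

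A natural testing ground is the Frustrated Ising Lattice Gas (FILG), for which early simulations in three dimensions indicated a vanishing diffusion constant at a finite chemical potential~\cite{nc}. Stariolo and Arenzon~\cite{sa} found a two step decay of the density autocorrelation after a quench. They attributed the slow step to the rearrangement of cages and scaled it as a function of
\begin{equation}
h(t_w)/h(t+t_w),\qquad h(x)=\exp\left[(x/\tau)^{1-\alpha}/(1-\alpha)\right],\qquad \alpha=0.9,
\label{scaling}
\end{equation}
which corresponds to a relaxation time growing as $t_w^{\alpha}$. They also announced aging in the mean square displacement and in the incoherent scattering function. Later work found violations of the fluctuation-dissipation theorem~\cite{rsa}, aging displacement curves, and apparently uninterrupted aging at the fixed density $0.68$~\cite{ars}. On the other hand, de Candia and Coniglio measured an equilibrium diffusivity that is Arrhenius in the chemical potential~\cite{dcc}. All of this evidence is numerical.

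In this letter we prove that the time needed to leave a cage is bounded uniformly in the waiting time, and that the subsequent motion takes place on the diffusive scale. The main tool is a Poincar\'e inequality for the particle labels which holds in every state, with an error given by the entropy production. We combine it with the strategy of Nash~\cite{nash} and with the entropy method of Guo, Papanicolaou and Varadhan~\cite{gpv}.

The model has Hamiltonian
\begin{equation}
H=J\sum_{\langle xy\rangle}(1-\varepsilon_{xy}\sigma_x\sigma_y)n_xn_y-\mu\sum_x n_x ,
\end{equation}
with occupations $n_x=0,1$, spins $\sigma_x=\pm1$, quenched couplings $\varepsilon_{xy}=\pm1$ and $0<J<\infty$. The lattice is a torus of side $L\ge100$ with $N=L^d$ sites, $d\ge2$. We write $\eta=(n,\sigma)$ for a configuration and $U\ge0$ for $\beta$ times the first sum.

Time is continuous. A move either flips a spin or exchanges the states of a particle and a neighboring vacancy, at the Metropolis rate $w(\eta,\eta')=\min(1,e^{-\beta\Delta H})$. We consider two protocols. In the \emph{closed} system, used in~\cite{ars}, the number $M$ of particles is fixed. In the \emph{open} system, used in~\cite{sa}, the occupations in the plane $x_1=0$ also flip at Metropolis rates. In each case $\pi$ denotes the Gibbs measure, canonical or grand canonical, and $\nu_s$ the law at time $s$. The symbol $\E$ is the expectation at fixed couplings, and a bar is the average over them. Constants $C$ depend only on $d$, $\beta J$ and $\beta\mu$, and from Theorem 2 on also on the density. We use only detailed balance and the bounds $C^{-1}\le w\le1$, so the Metropolis form is inessential.

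Let $\Lambda_r=\{0,\dots,r-1\}^d$. We measure caging by
\begin{equation}
Q_r(t,t_w)=\max_a\frac1N\,\E\,\#\{\text{particles present throughout $[t_w,t_w+t]$ whose displacement lies in $a+\Lambda_r$}\},
\end{equation}
with displacements taken modulo $L$. The correlation studied in~\cite{sa} is
\begin{equation}
c(t,t_w)=\frac1N\sum_x n_x(t+t_w)n_x(t_w)-\rho(t+t_w)\rho(t_w).
\label{corr}
\end{equation}
Its self part comes from sites occupied by the same particle at both times, and the rest is its distinct part. The mean of the self part is at most $Q_1$.

For each $R\le L$ fix a partition $\cP_R$ of the torus into boxes with sides in $[R,2R)$. Let $\theta_{R,\delta}(s)$ be the expected fraction of sites that lie, at time $s$, in boxes of density above $1-\delta$. Our first result says that only a lack of vacancies can hold the particles in place.

\medskip\noindent\textbf{Theorem 1.} \emph{In either protocol, for all couplings, all initial states, all $t_w\ge0$, $t>0$, $1\le r\le R\le L$ and $0<\delta\le1/2$,}
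\begin{equation}
Q_r(t,t_w)\le\frac2t\int_{t_w+t/2}^{t_w+t}\theta_{R,\delta}(s)\,ds+\delta+\frac{C}{\sqrt\delta}\left[\Big(\frac rR\Big)^{d/2}+\frac R{\sqrt t}\right].
\label{main}
\end{equation}

To remove the first term in the closed system we must exclude initial states such as one compact block of particles. Let $\rho_R(x)$ be the density in $x+\Lambda_R$, and let $\kappa_R(\nu)=N^{-1}\sum_x\E_\nu|\rho_R(x)-\rho|$. We call a quench \emph{homogeneous} if $M=\lfloor\rho N\rfloor$ with $0<\rho<1$, the couplings are independent and identically distributed, and $\overline{\kappa_R(\nu_0)}\le\kappa(R)$ for all $R\le L$, where $\kappa$ is a fixed function tending to zero. A quench from infinite temperature is homogeneous, with $\kappa(R)=2R^{-d/2}$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $\gamma>0$ there is a constant $K$, independent of $L$, $t$ and $t_w$, such that the following hold whenever $1\le r\le\min(\sqrt t,L)/K$.}

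\emph{(a) After a homogeneous quench of the closed system, $\overline{Q_r(t,t_w)}\le\gamma$ for every $t_w\ge0$.}

\emph{(b) In the open system, for all couplings and all initial states, $Q_r(t,t_w)\le\gamma$ for every $t_w\ge KL^2$.}

\medskip
For the closed system let $B(t,t_w)=M^{-1}\sum_i\E|\Delta_i|^2$, where $\Delta_i$ is the unwrapped displacement of particle $i$ between $t_w$ and $t_w+t$.

\medskip\noindent\textbf{Theorem 3.} \emph{After a homogeneous quench there are constants $b_1,b_2,t_0>0$ such that}
\begin{equation}
b_1t\le\overline{B(t,t_w)}\le b_2t\qquad\text{\emph{for all} } t_w\ge0 \text{ \emph{and} } t_0\le t\le L^2 .
\end{equation}

These statements include the case $d=3$, $T=1$, $J=10$ of the simulations, at any density and any chemical potential. Theorem 2(a) gives
\begin{equation}
\lim_{t\to\infty}\ \limsup_{L\to\infty}\ \sup_{t_w\ge0}\ \overline{Q_1(t,t_w)}=0 .
\end{equation}
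The ratio in (\ref{scaling}) tends to one as $t_w\to\infty$ at fixed $t$, so a contribution of that form would leave a plateau of positive height. No such plateau exists in the self part of (\ref{corr}). Sub-aging, full aging and activated scaling are all excluded for it.

The incoherent scattering function $F_s(k;t,t_w)$ is the Fourier transform of the displacement distribution. Parseval's identity gives $N^{-1}\sum_k|F_s|^2\le NQ_1/M$, so $F_s$ also decays uniformly in $t_w$, in mean square over $k$. Finally, letting $t_w\to\infty$ at fixed $L$ in Theorem 3 shows that the equilibrium diffusion constant vanishes at no density below one.

We turn to the proofs. For a law $\nu$ put $\psi=\sqrt{\nu/\pi}$ and
\begin{equation}
D(\nu)=\sum_\eta\nu(\eta)\ln\frac{\nu(\eta)}{\pi(\eta)},\qquad
I(\nu)=\sum_{\eta,\eta'}\pi(\eta)w(\eta,\eta')[\psi(\eta')-\psi(\eta)]^2 .
\end{equation}
Detailed balance and the inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ give $-dD(\nu_s)/ds\ge2I(\nu_s)$. Since $\pi(\eta)\ge e^{-CN}$,
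\begin{equation}
\int_0^\infty I(\nu_s)\,ds\le CN .
\label{budget}
\end{equation}

A \emph{marked configuration} is a pair $\xi=(\eta,x)$ with $n_x=1$, the particle at $x$ being the tag. For a function $u$ from marked configurations to a Euclidean space, let
\begin{equation}
\cE_\nu(u)=\sum_\eta\nu(\eta)\sum_{x:\,n_x=1}\ \sum_{\xi'}w(\eta,\eta')\,|u(\xi')-u(\eta,x)|^2 .
\end{equation}
Here $\xi'$ runs over the results of one spin flip or one hop anywhere in the system. We write $I_b$ and $\cE_b$ for the parts of $I$ and $\cE$ due to moves involving the site $b$, so that $\sum_bI_b\le2I$ and $\sum_b\cE_b\le2\cE$. Distances are lattice distances on the torus.

We need to exchange two distant particles while crossing only a bounded energy barrier. This takes one local and one combinatorial fact.

\medskip\noindent\textbf{Lemma 1.} \emph{Let two marked configurations agree outside a cube of side $24$ and have equally many particles in it. They are joined by at most $C$ flips and hops inside the cube if either (i) the tag is at the same site in both, or (ii) the tag is in the cube in both and the cube contains a vacancy.}

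\smallskip\noindent\emph{Proof.} For $d\ge2$ the cube stays connected when one site is removed, and indistinguishable particles on a connected graph can be rearranged at will. The spins can be corrected at the end. This proves (i). For (ii), use (i) to put a vacancy on a chosen neighbor of the tag, let the tag hop, and repeat until it reaches its destination. Then use (i) once more. \hfill$\square$

\medskip
The next lemma adapts an idea from the moving particle lemma for exclusion with site disorder~\cite{quastel}: exchanges between sites with equal fields cost no energy.

\medskip\noindent\textbf{Lemma 2.} \emph{Give a type to each of the positions $1,\dots,k$, with at most $m$ different types among $2,\dots,k-1$. The transposition $(1\,k)$ is a product of adjacent transpositions, each used at most $2^m$ times, such that every partial product sends at most $4m+2$ positions to positions of a different type.}

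\smallskip\noindent\emph{Proof.} For $m=0$ we have $k=2$ and the claim is clear. Otherwise choose one interior type, and let $j_1<\dots<j_{q-1}$ be all the interior positions of that type. With $j_0=1$ and $j_q=k$,
\[
(1\,k)=(j_0\,j_1)(j_1\,j_2)\cdots(j_{q-1}\,j_q)\cdots(j_1\,j_2)(j_0\,j_1).
\]
Each factor occurs at most twice. A partial product permutes only $j_0,\dots,j_q$, so it changes at most four types, those of the positions sent from or to an endpoint. Each factor has at most $m-1$ interior types, and we expand it by induction. Different factors then use different adjacent transpositions. A partial product of the expanded word is composed of a partial product of the displayed word and a partial product from one factor. It therefore changes at most $4+4(m-1)+2$ types. \hfill$\square$

\medskip
Part (b) of the next lemma is the Poincar\'e inequality. We write $\eta^{xy}$ for $\eta$ with $n_x$ and $n_y$ exchanged.

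\medskip\noindent\textbf{Lemma 3.} \emph{Let $\nu$ be any law.}

\emph{(a) If $\Gamma$ is the set of sites within distance $C$ of a shortest path from $x$ to $y$, then}
\begin{equation}
\sum_\eta\pi(\eta)[\psi(\eta^{xy})-\psi(\eta)]^2\le C|x-y|\sum_{b\in\Gamma}I_b .
\label{move}
\end{equation}

\emph{(b) If $|u|\le1$, $|v|,|v'|\le2dR$, and $|v|$, $|v'|$, $|v-v'|$ all exceed $10$, then}
\begin{equation}
\sum_x\E_\nu\Big[n_xn_{x+v}(1-n_{x+v'})\,|u(\eta,x)-u(\eta,x+v)|^2\Big]\le CR^2\,[\cE_\nu(u)+I(\nu)] .
\label{poincare}
\end{equation}

\noindent\emph{Proof.} A \emph{cell} is a site $\{p\}$ or a domino $\{p,p+e_1\}$. We first show how to exchange the occupations of two cells of the same shape, based at $p$ and $q$ with $|p-q|\ge4$. The tag moves with its particle and the spins end where they started.

Take a shortest path from $p$ to $q$ and place cells along it at spacings between $4$ and $7$. We allow up to two intermediate cells to be discarded. No bond joins two cells, and consecutive cells fit in a cube of side $24$. Given all the spins and the occupations outside the cells, $U$ is a constant plus a sum of bounded one-cell energies. Call the energy of a cell, as a function of its occupations, its type. The type is fixed by the number of unsatisfied bonds from each site of the cell to occupied outside neighbors and, for a domino, by whether the internal bond is satisfied. There are thus at most $m=8d^2$ types.

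Apply Lemma 2 to the chain of cells, and carry out each adjacent transposition by Lemma 1. This is possible if the tag lies outside all the cells, or if it shares a domino with a vacancy. The resulting sequence of moves has three properties.
\begin{enumerate}
\item[(P1)] It has at most $C|p-q|$ moves, all within distance $C$ of the path.
\item[(P2)] The energy $U$ stays within $C$ of its initial value.
\item[(P3)] For a fixed initial site of the tag, a given transition between \emph{unmarked} configurations occurs for at most $C$ pairs consisting of an initial configuration and a step number.
\end{enumerate}
(P1) holds because each adjacent transposition is used at most $2^m$ times. (P2) holds because at most $4m+2$ cell contents sit in a cell of a different type, and a transposition in progress disturbs only one cube.

To check (P3), suppose the transition is given. There are at most $C$ choices for the pair of cells being transposed, and for the state of its cube when that transposition began. These determine the whole unmarked configuration at that moment, hence the types and the word of Lemma 2. There are at most $2^m$ choices for the place in the word, and inverting the partial product recovers the initial configuration. There are at most $C$ choices for the step within the transposition.

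For (a), use single-site cells and no tag, or Lemma 1 alone if $|x-y|<4$. Write $\psi(\eta^{xy})-\psi(\eta)$ as a telescoping sum and apply the Cauchy-Schwarz inequality with (P1). By (P2), $\pi(\eta)\le C\pi(\eta_j)w(\eta_j,\eta_{j+1})$ at every step $j$. Summing over $\eta$ with (P3) gives (\ref{move}).

For (b), let $y=x+v$ and $z=x+v'$, and suppose $n_x=n_y=1$ and $n_z=0$. We pass from $(\eta,x)$ to $(\eta,y)$ in five stages, always discarding intermediate cells that contain $x$ or $y$.
\begin{enumerate}
\item Exchange the sites $x+e_1$ and $z$. The tag now has a vacancy beside it.
\item Exchange the dominoes $\{x,x+e_1\}$ and $\{y+e_1,y+2e_1\}$.
\item Exchange the tag with the particle at $y$, using Lemma 1(ii).
\item Repeat the exchange of stage 2, with the tag at rest at $y$.
\item Repeat the exchange of stage 1, with the tag at rest at $y$.
\end{enumerate}
The unmarked configuration at the start of each stage is obtained from $\eta$ by a fixed permutation of at most five occupations. Hence the whole sequence $\xi_0,\xi_1,\dots$ has at most $CR$ moves and satisfies (P2) and (P3). Choosing the paths by a translation invariant rule, its moves lie in $x+\Gamma'$, where $\Gamma'$ depends only on $v,v'$ and has at most $CR$ sites.

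We now telescope $\psi u$ rather than $u$. Both ends of the sequence have the same unmarked configuration, so the total increment is $\psi(\eta)[u(\eta,y)-u(\eta,x)]$. Using $|u|\le1$ and (P2),
\[
\nu(\eta)|u(\eta,y)-u(\eta,x)|^2\le CR\sum_jw(\eta_j,\eta_{j+1})\Big\{\nu(\eta_j)|u(\xi_{j+1})-u(\xi_j)|^2+\pi(\eta_j)[\psi(\eta_{j+1})-\psi(\eta_j)]^2\Big\}.
\]
By (P3) the sum over $\eta$ is at most $CR\sum_{b\in x+\Gamma'}(\cE_b+I_b)$. No sum over the position of the tag multiplies $I_b$, because (P3) counts unmarked transitions. Summing over $x$ gives (\ref{poincare}). \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} Put $t_f=t_w+t$. For $A\in\cP_r$ and $s\le t_f$, let $u_s^A(\xi)$ be the probability that the tag, starting from $\xi$ at time $s$, is still present and lies in $A$ at time $t_f$. The vector $u_s=(u_s^A)_A$ satisfies $|u_s|\le1$. By exclusion,
\begin{equation}
\sum_xn_xu_s^A(\eta,x)\le|A|\le(2r)^d .
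\label{mass}
\end{equation}

Along the trajectory of each particle, from time $t_w$ or from its creation, $u_s$ is a martingale if we set it to zero after removal. The expected quadratic variations of these martingales add up to at least $\int\cE_{\nu_s}(u_s)\,ds$. Their final squared norms add up to the number of particles at time $t_f$. Hence
\begin{equation}
\int_{t_w}^{t_f}\cE_{\nu_s}(u_s)\,ds\le N .
\label{mart}
\end{equation}

Fix $s\in[t_w,t_f]$ and condition on the history up to $s$. A particle at $x$ contributes to $Q_r$ only if it ends in a translate of $\Lambda_r$ that this history determines. Such a cube meets at most $2^d$ boxes of $\cP_r$, so the conditional probability is at most $2^d\max_Au_s^A(\eta,x)$.

Call a box $X\in\cP_R$ \emph{mixed} if its density at time $s$ lies in $[\delta,1-\delta]$. The other boxes hold on average at most $(\theta_{R,\delta}(s)+\delta)N$ particles. In a mixed box with $M_X$ particles, let $u_X$ be the average of $u_s$ over them. By (\ref{mass}), every component of $u_X$ is at most $(2r)^d/M_X$. There are at most $N/R^d$ boxes, so
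\begin{equation}
Q_r\le\theta_{R,\delta}(s)+\delta+C\Big(\frac rR\Big)^d+2^d\left[\frac1N\,\E\sum_{X\ \rm mixed}\ \sum_{x\in X}n_x|u_s(\eta,x)-u_X|^2\right]^{1/2}.
\label{split}
\end{equation}
The inner sum equals
\[
\frac1{2M_X(|X|-M_X)}\sum_{x,y,z\in X}n_xn_y(1-n_z)\,|u_s(\eta,x)-u_s(\eta,y)|^2 ,
\]
and the denominator is at least $\delta R^{2d}$.

Write $y=x+v$ and $z=x+v'$. There are at most $CR^{2d}$ pairs $(v,v')$. Lemma 3(b) applies to all but $CR^d$ of them, and each exception contributes at most $4N$ after summing over $x$. The bracket in (\ref{split}) is therefore at most
\[
\frac C\delta\left[\frac{R^2}N\big(\cE_{\nu_s}(u_s)+I(\nu_s)\big)+R^{-d}\right].
\]
Average over $s\in[t_w+t/2,t_f]$, using (\ref{budget}), (\ref{mart}) and the concavity of the square root. This gives (\ref{main}). \hfill$\square$

\medskip
The upper bound on displacements is needed for both remaining theorems. It uses the exponential tilting of Davies~\cite{davies}.

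\medskip\noindent\textbf{Lemma 4.} \emph{In the closed system, for all couplings and initial states, $\sum_i\E|\Delta_i|^2\le CNt$ for $t_w\ge0$ and $t\ge1$.}

\smallskip\noindent\emph{Proof.} Label the particles uniformly at random at time $t_w$, and let $Y_i$ be one coordinate of $\Delta_i$. The labeled process is reversible for $\pi/M!$, and its law from $t_w$ on is at most $e^{CN}$ times the stationary law.

Take $|\lambda_i|\le1$ and multiply the off-diagonal entries of the generator by $e^{\pm\lambda_i}$ for the jumps of particle $i$ along that coordinate. The symmetric part of this operator is at most $2\sum_i(\cosh\lambda_i-1)\le2\sum_i\lambda_i^2$. In the stationary process we thus have $\E_\pi\exp\sum_i(\lambda_iY_i-2t\lambda_i^2)\le1$.

Set $\lambda_i=j_i/\sqrt t$ with integers $|j_i|\le\sqrt t$, multiply by $e^{-\sum_ij_i^2}$, and sum over the $j_i$. This gives
\[
\E_\pi\exp\sum_i\phi(Y_i)\le2^M,\qquad \phi(Y)=\max_{|j|\le\sqrt t}\big(jY/\sqrt t-3j^2\big)\ge0 .
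\]
By Jensen's inequality, $\sum_i\E\phi(Y_i)\le CN$ in the actual process. For $|Y|\le6t$ we have $\phi(Y)\ge Y^2/(12t)-3$. Moreover $|Y_i|$ is dominated by a Poisson variable of mean $2t$, so $\E[Y_i^2;|Y_i|>6t]\le C$. \hfill$\square$

\medskip
It remains to show that nearly full boxes are rare. We bound their number by the excess free energy $D$, which can only decrease in time.

\medskip\noindent\textbf{Lemma 5.} \emph{In the open system, and in the closed system with $M=\lfloor\rho N\rfloor$, there is $\delta_0>0$ such that $\theta_{R,\delta}(s)\le C[D(\nu_s)/N+R^{-d}]$ for all $\delta\le\delta_0$.}

\smallskip\noindent\emph{Proof.} For a set $S$ of sites, let $p_j$ be the $\pi$-probability that it contains $j$ vacancies. In the open system, removing a particle from $S$ gives $(|S|-j)p_j\le C(j+1)p_{j+1}$. In the closed system, moving a particle from $S$ to a vacancy outside gives $(|S|-j)(N-M-j)p_j\le CN(j+1)p_{j+1}$. In both cases, if $\delta_0$ is small, then $p_j\le p_{j+1}/e$ whenever $j+1\le2\delta_0|S|$. Thus $\sum_{j\le\delta_0|S|}p_j\le5e^{-\delta_0|S|}$.

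Let $S(\eta)$ be the union of the boxes of $\cP_R$ with density above $1-\delta_0$. Summing over its possible values gives $\E_\pi e^{\delta_0|S(\eta)|}\le5\cdot2^{N/R^d}$. The claim follows from the entropy inequality $\E_\nu f\le D(\nu)+\ln\E_\pi e^f$. \hfill$\square$

\medskip
The next lemma is a version of the one-block and two-block estimates of~\cite{gpv}. It uses two standard facts~\cite{dsc}. An irreducible reversible chain on a finite set satisfies a logarithmic Sobolev inequality $D\le{\rm const}\cdot I$. For a product of such chains, the constant is the largest of those of the factors.

\medskip\noindent\textbf{Lemma 6.} \emph{For every $\gamma>0$ there is $K$ such that, for $L\ge K$, we have $\overline{D(\nu_s)}\le\gamma N$ for $s\ge K$ after a homogeneous quench, and $D(\nu_s)\le\gamma N$ for $s\ge KL^2$ in the open system.}

\smallskip\noindent\emph{Proof for the open system.} Let $W$ be the union of the lower faces of the boxes of $\cP_\ell$, so that $|W|\le dN/\ell$. The relative entropy of the marginal on $W$ is at most $C|W|$. Given the configuration on $W$, the measure $\pi$ is a product over boxes. The conditional relative entropy is therefore at most $C_\ell$ times the Dirichlet form of $\psi$ for single flips of all the $\sigma_x$ and $n_x$.

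Let $x'$ be the projection of $x$ on the reservoir plane. To flip $n_x$, exchange it with $n_{x'}$, flip $n_{x'}$, and exchange again. Each of these three bijections changes $\pi$ by a bounded factor. Apply (\ref{move}) along the segment from $x$ to $x'$, and note that each site is near at most $CL$ such segments. We obtain
\[
D(\nu)\le CN/\ell+C_\ell L^2I(\nu).
\]
By (\ref{budget}), $I\le CN/s$ at some time before $s$. As $D$ decreases, $D(\nu_s)/N\le C/\ell+C_\ell L^2/s$. Choose $\ell$ and then $K$.

\smallskip\noindent\emph{Proof for the closed system.} Fix $\ell$, and let $R\le L$ be large in terms of $\ell$. For any law $\nu$ there are $v_1,\dots,v_\ell\in\Lambda_R$ such that the cubes $v_j+\Lambda_\ell$ are disjoint and the sets $G_x=\bigcup_j(x+v_j+\Lambda_\ell)$ satisfy
\begin{equation}
\frac1N\sum_x\E_\nu\left|M_x/g-\rho\right|\le2\big[\ell^{-1/2}+\kappa_R(\nu)\big].
\label{sample}
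\end{equation}
Here $g=\ell^{d+1}$, and $M_x$ is the number of particles in $G_x$. Indeed, choose the $v_j$ independently and uniformly. The mean of the $\ell$ cube densities then has standard deviation at most $\ell^{-1/2}$ about an average of $\rho_R$, and the cubes are disjoint with probability at least $1/2$.

Let $Z$ be the canonical partition function and $\mathcal S$ the Shannon entropy, so that $D(\nu)=\E_\nu U-\mathcal S+\ln Z$. The configuration outside $G_x$ determines $M_x$. The mean conditional relative entropy in $G_x$ is
\[
D_x=\E_\nu U_x-\mathcal S(G_x\,|\,G_x^c)+\E_\nu\ln Z_x ,
\]
where $U_x$ is the energy of the bonds touching $G_x$ and $Z_x$ is the conditional partition function.

Every site belongs to exactly $g$ of the sets $G_x$. Since bond energies are nonnegative, $\sum_xU_x\ge gU$. Also $\sum_x\mathcal S(G_x|G_x^c)\le g\mathcal S$. To see this, order the sites, use the chain rule inside $G_x$, and relax the conditioning of each site to the sites preceding it. Therefore
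\begin{equation}
D(\nu)\le\ln Z+\frac1g\sum_x\big(D_x-\E_\nu\ln Z_x\big).
\label{han}
\end{equation}
Apply the logarithmic Sobolev inequality for spin flips and arbitrary pair exchanges in $G_x$. Only finitely many such chains occur for a given $\ell$. Together with (\ref{move}), summed over translations, this gives $\sum_xD_x\le C_\ell R^2I(\nu)$.

In a system of $g$ sites, adding or removing $k$ particles changes the logarithm of the partition function by at most $Ck+\ln\binom gk\le C\sqrt{gk}$. Let $Z(x,\ell)$ be the partition function of the isolated cube $x+\Lambda_\ell$ with $\lfloor\rho\ell^d\rfloor$ particles. Drop the bonds leaving the cubes of $G_x$, adjust the particle number, and keep only the terms in which the particles are shared equally. This gives
\[
\ln Z_x\ge\sum_j\ln Z(x+v_j,\ell)-Cg/\ell-Cg\big(|M_x/g-\rho|+\ell^{-d}\big)^{1/2}.
\]
Insert this in (\ref{han}), use (\ref{sample}), and average over the couplings. With $a_\ell=\ell^{-d}\,\overline{\ln Z(0,\ell)}$, we find
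\begin{equation}
\frac{\overline{D(\nu)}}N\le\frac{\overline{\ln Z}}N-a_\ell+C\ell^{-1/4}+C\,\overline{\kappa_R(\nu)}^{\,1/2}+C_\ell R^2\,\frac{\overline{I(\nu)}}N .
\label{weak}
\end{equation}
The same two estimates, applied to a large cube tiled by small ones, give $\liminf_La_L\ge a_\ell-C/\ell$. Thus the bounded sequence $a_\ell$ converges. Since $\overline{\ln Z}/N=a_L+O(1/L)$, the difference of the first two terms in (\ref{weak}) is small when $\ell$ and $L$ are large.

By (\ref{budget}), every interval $[s_1,s_2]$ with $s_1\ge1$ contains a time $s$ at which $s\,\overline{I(\nu_s)}\le CN/\ln(s_2/s_1)$. Take $R=\lceil k\sqrt s\rceil$ with $k\ge1$. One hop changes $\sum_x|\rho_R(x)-\rho|$ by at most $2/R$, and a displacement $\Delta$ by at most $2|\Delta|/R$. Lemma 4 then gives $\overline{\kappa_R(\nu_s)}\le\kappa(R)+C/k$. The last two terms of (\ref{weak}) are thus at most
\[
C\big[\kappa(R)+1/k\big]^{1/2}+C_\ell k^2/\ln(s_2/s_1).
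\]
Choose $\ell$, $k$, $s_1$, $s_2$ and the lower bound on $L$ large, in this order. Then $\overline{D(\nu_s)}\le\gamma N$ at some time before $s_2$, and hence at all later times. \hfill$\square$

\medskip\noindent\emph{Proof of Theorems 2 and 3.} In (\ref{main}) take $\delta=\min(\delta_0,\gamma/4)$ and $R=kr$, and bound $\theta_{R,\delta}$ by Lemma 5. This gives
\[
Q_r(t,t_w)\le\frac CN\,D(\nu_{t_w+t/2})+\frac\gamma4+\frac C{\sqrt\delta}\left[k^{-d/2}+\frac kK\right].
\]
Choose $k$ large and then $K\gg k$. The hypothesis on $r$ implies $t\ge K^2$, $L\ge K$ and $R\le L$. Lemma 6 therefore makes the first term small, after averaging over the couplings in case (a). This proves Theorem 2.

The upper bound in Theorem 3 is Lemma 4. For the lower bound, apply Theorem 2(a) with $\gamma=\rho/4$ and $r=\lfloor\sqrt t/K\rfloor\ge3$. On average at least half of the particles then end outside a cube of side $r$ centered on their position at $t_w$, so $\overline B\ge(r-1)^2/8$. \hfill$\square$

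\medskip
To our knowledge these are the first diffusive bounds on single particle motion in an interacting lattice gas that hold at every temperature and uniformly in the age of the system. They show that the cage interpretation of aging in the FILG cannot hold asymptotically. Any plateau of the density autocorrelation that survives at long times belongs to its distinct part: the pattern of occupied sites may be remembered, but it is filled by other particles.

Several questions remain open. We have not decided whether the distinct part, or the spin autocorrelation, ages in three dimensions. Our constants are very large and diverge with $\beta J$. The theorems therefore do not conflict with the data of~\cite{sa,ars} on the simulated time scales, and they do not cover the frustrated percolation limit $J=\infty$. In the open system at waiting times below $KL^2$ we have only Theorem 1, and a maximum principle for the local density would close this gap. It would also be interesting to know whether the displacement becomes Gaussian, with the equilibrium diffusion constant, while the spins are still out of equilibrium.

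\end{document}
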